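\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Focusing Waves at Arbitrary Locations in a Low-Loss Ray-Chaotic Enclosure Using Completed Synthetic Sonas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Waves can be focused at an empty point of a ray-chaotic enclosure by time reversing a synthetic sona calculated from short ray orbits. The existing technique fails when the reverberation outlasts the orbits, as it does when the loss is low and the antenna is mismatched. In this paper we remove that limitation by completing the synthetic sona with a tail calculated from the measured port impedance. Nothing is placed or measured at the target. We quantify the focus by its efficiency, the mean peak intensity per unit incident energy relative to that of a physically measured sona. Let there be $M$ ports, let the orbits be known up to a time $T_s$, and let $T_H$ be the Heisenberg time. In a discrete-time random coupling model we prove that the efficiency is at least $\min(1,2MT_s/T_H)$ for every uniform loss and every mismatch, even if only one port transmits. The entire sona is recovered once $T_s\geq T_H/2M$. For Gaussian mode amplitudes no waveform built from the same information does better, apart from a speckle background term. We also calculate exactly how errors in the orbit data are amplified. For the parameters of a published superconducting billiard experiment, the model efficiency rises from at most 8\% to at least 66\% with the same orbits.
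\end{abstract}

\maketitle

\section{Introduction}

Concentrating a wave at a chosen point of a reverberant enclosure is useful for wireless power transfer, communication and sensing. In a ray-chaotic cavity a single antenna can do this by time reversal \cite{draeger,lerosey}. A pulse is emitted at the target, the long signal that reaches the antenna (the ``sona'') is recorded, and the recording is played backward. The source at the target can be replaced by a nonlinear object \cite{frazier,goicoechea} or by a local perturbation \cite{hougne,sol,shaibe}, but these methods still need something at the target.

Xiao, Antonsen, Ott and Anlage \cite{xiao} dispensed with this requirement by calculating a \textit{synthetic sona} from the ray orbits that join the target to the port. Orbits proliferate exponentially with length, so the calculation must stop at some time $T_s$. They found that $T_s$ has to be comparable to the decay time $\tau$ of the sona. Their method worked in a lossy billiard with well-coupled antennas, and it deteriorated badly in a superconducting billiard with a poorly coupled antenna.

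In other settings, reflection data have long been combined with a partial model of the medium. Boundary control \cite{belishev} and Marchenko focusing \cite{rose,wapenaar} do so with data taken, in two or more dimensions, over an extended aperture. Closest to the present work, Borcea, Garnier, Mamonov and Zimmerling \cite{borcea} obtain the Gram matrix of wave snapshots from array data, approximate the projection of a point source onto those snapshots, and use the result for focusing. Their estimated signal covers the same time window as their reference calculation. In room acoustics, resonances common to all positions have been used to interpolate measured transfer functions \cite{haneda}, and trained generative models have been used to append tails to simulated early reflections \cite{xu}. To our knowledge, none of this work determines how much of the true late sona can be recovered coherently from short orbits and a few ports.

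Here we answer that question with a \textit{completed sona}, an extension of the synthetic sona to all times. The construction is linear least-squares prediction, and it uses a measured Gram matrix as in Refs.~\cite{belishev,borcea}. The new result is the law for its performance. Let
\begin{equation}
x=2MT_s/T_H ,
\end{equation}
where $M$ is the number of ports and $T_H$ is the Heisenberg time, the inverse of the mean mode spacing in hertz. Relative to a measured sona, the focusing efficiency $\eta$ of an ordinary synthetic sona is at most $1-e^{-2T_s/\tau}$, which vanishes as $\tau\to\infty$. For the completed sona we show that
\begin{equation}
\eta\geq\min(1,x)\label{main}
\end{equation}
whatever the loss and the mismatch. For one port and $x<1$ we obtain the stronger bound
\begin{equation}
\eta\geq 1-(1-x)\,e^{-2T_s/\tau_0},\label{main1}
\end{equation}
where $\tau_0$ is the amplitude decay time due to absorption alone. Half the Heisenberg time is familiar as the orbit length needed for semiclassical quantization \cite{berry}. Here it is the length that one port needs, and it is divided by the number of ports.

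In what follows we first specify the model and the calculation of the completed sona. We then define the efficiency and show that the completed sona is optimal, derive Eqs.~(\ref{main}) and (\ref{main1}), and treat errors in the orbit data. The work is theoretical, and all results are derived within the model of Sec.~\ref{sec:model}.

\section{Method}

\subsection{Cavity Model}
\label{sec:model}

Consider a billiard of area $A$ and a band of width $\Delta f$ about a carrier $\omega_c$. The band contains $N$ modes with frequencies $\omega_n$ and real orthonormal eigenfunctions $\chi_n$. Signal envelopes are sampled with step $\delta=1/\Delta f$, so that $T_H=N\delta$. In one step the closed lossless cavity evolves by $U=\mathrm{diag}(e^{-i(\omega_n-\omega_c)\delta})$, and uniform absorption multiplies all amplitudes by $\ell=e^{-\delta/\tau_0}$. We write $z=\ell e^{i(\omega-\omega_c)\delta}$. A bar denotes complex conjugation, and $|\cdot|^2$ is the sum of the squared moduli of the entries of a vector or matrix.

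A target at $\mathbf r$ is described by the real vector $v_n=\sqrt A\,\chi_n(\mathbf r)$. When $\mathbf r$ is averaged uniformly over the billiard, orthonormality gives exactly
\begin{equation}
\langle vv^T\rangle=1 .\label{cov}
\end{equation}

The ports are described by a real $N\times M$ matrix $W$ of mode amplitudes, normalized so that $W^TW=1$. We use the standard discrete-time description of an open cavity \cite{fyodorov}. Once per step, the port components $b$ of the field pass to the antennas and are replaced by components $a$. At frequency $\omega$, the vector $\phi$ of mode amplitudes just after this exchange obeys
\begin{equation}
\phi=Wa+z(1-WW^T)U\phi,\qquad b=zW^TU\phi,\qquad a=rb+tu .\label{model}
\end{equation}
Here $u(\omega)$ is the incident signal. The matrices $r(\omega)=r^T(\omega)$ and $t(\omega)$ are reflection and transmission blocks of a fixed antenna network, which is causal, passive and reciprocal. The mismatch is arbitrary, except that the operator norm of $r$ is bounded by some constant less than one. The matrix $t$ may have fewer than $M$ columns, so that some ports are used only for calibration.

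The target samples the field half a step after the exchange. Define the matrix $\Psi(\omega)$ by $\Psi u=\sqrt\ell\,U^{1/2}\phi$. The field at the target is then $h^Tu$, where
\begin{equation}
h=\Psi^Tv .
\end{equation}
By reciprocity, $h(\omega)$ is the spectrum of the sona that a source at the target would produce. We write $\oint$ for the average over the band and $\|h\|^2=\oint|h|^2$ for the energy of a signal. Passivity gives
\begin{equation}
\Big|\oint\Psi u\Big|\leq\|u\|,\qquad \|\Psi^Ty\|\leq|y|\label{passive}
\end{equation}
for every signal $u$ and vector $y$. The first inequality says that the stored energy cannot exceed the incident energy, and the second is its transpose. By the \textit{lossless case} we mean that $\ell=1$, the antennas do not dissipate, and all ports transmit. All the energy of an initial state then leaves through the lines, provided no mode is decoupled from the ports, and the second inequality is an equality.

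The first two of Eqs.~(\ref{model}) give $\phi=(1-zU)^{-1}W(a-b)$. Hence $a+b=Z(a-b)$, with
\begin{equation}
Z=W^T\frac{1+zU}{1-zU}W=1+2\sum_{j\geq1}z^jC_j,\qquad C_j=W^TU^jW .\label{Z}
\end{equation}
This is the normalized impedance of the random coupling model \cite{zheng}, with the spectrum continued periodically outside the band. It is obtained from the measured scattering matrix of the ports by removing the radiation impedance of the antennas \cite{hemmady}. For one port only $S_{11}$ is needed.

To describe a chaotic cavity we take the eigenphases of $U$ from the circular orthogonal ensemble (COE) and let $W$ be an independent, uniformly random orthonormal frame. Equivalently, in a real basis whose first $M$ vectors are the columns of $W$, the matrix $U$ is drawn from COE($N$). Angular brackets denote the average over targets and over this ensemble.

\subsection{Calculation of Completed Sona}
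\label{sec:calc}

Solving Eqs.~(\ref{model}) for $a-b$ gives
\begin{equation}
h^T=2\sqrt\ell\,\Big(\sum_{j\geq0}z^jd_j^T\Big)\big[(1-r)Z+1+r\big]^{-1}t,
\qquad d_j=W^TU^{j+1/2}v .\label{sona}
\end{equation}
Only the $d_j$ depend on the target. They are samples of the band-limited response of the closed lossless billiard between the target and the ports, which is the quantity approximated by the semiclassical orbit sum \cite{hart,xiao}. Orbits with travel times up to $T_s=J\delta$ supply $d_0,\dots,d_{J-1}$, and $x=2MJ/N$. We take these samples to be exact until Sec.~\ref{sec:error}. The completion has three steps.
\begin{itemize}
\item Extend the orbit data to negative times by $d_{-1-j}=\bar d_j$. This holds because $v$ and $W$ are real.
\item Read the $C_j$ from the measured $Z$ by Eq.~(\ref{Z}), set $C_{-j}=\bar C_j$, and solve the block Toeplitz system
\begin{equation}
\sum_{j'=-J}^{J-1}C_{j-j'}\,w_{j'}=d_j,\qquad -J\leq j<J .\label{toeplitz}
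\end{equation}
\item Set $\hat d_j=\sum_{j'=-J}^{J-1}C_{j-j'}w_{j'}$ for \textit{all} $j\geq0$, and insert these values in Eq.~(\ref{sona}). The result is the completed sona $\hat h$.
\end{itemize}
The matrix in Eq.~(\ref{toeplitz}) is the same for every target, and no resonance has to be resolved. The damping has to be undone only for lags below $2T_s$. Indeed, for $j\geq J$ we have $\ell^j\hat d_j=\sum_{j'}(\ell^{j-j'}C_{j-j'})\,\ell^{j'}w_{j'}$, which is a convolution with the measured, damped response.

To see what the procedure does, let $K$ be the $2MJ\times N$ matrix with block rows $W^TU^{j+1/2}$, $-J\leq j<J$. The data are $D=Kv$, and Eq.~(\ref{toeplitz}) reads $Rw=D$ with $R=KK^\dagger$. It always has a solution, and every solution satisfies $K^\dagger w=\Pi v$, where $\Pi$ is the orthogonal projector onto the range of $K^\dagger$. Complex conjugation only permutes the rows of $K$, so $\Pi$ is real and symmetric. Since $\hat d_j=W^TU^{j+1/2}K^\dagger w$, we obtain
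\begin{equation}
\hat h=\Psi^T\Pi v .\label{hhat}
\end{equation}
The completed sona is therefore the exact sona of the source $\Pi v$. It includes all late arrivals and all rescattering by the antennas.

\section{Analysis}

\subsection{Reconstruction Quality}
\label{sec:quality}

For an incident signal of unit energy, the field at the target at the focusing time is $F=\oint h^Tu$. Its modulus is proportional to the peak voltage used as a metric in Ref.~\cite{xiao}. By the Cauchy--Schwarz inequality $|F|^2\leq\|h\|^2$, with equality for the time-reversed measured sona. We therefore define the \textit{efficiency} of any method as
\begin{equation}
\eta=\frac{\langle|F|^2\rangle}{\langle\|h\|^2\rangle}.
\end{equation}
We also define
\begin{equation}
p=\frac{\langle\|h\|^2\rangle}{N},\qquad
\eta_*=\frac{\langle\oint|\Pi\Psi|^2\rangle}{\langle\oint|\Psi|^2\rangle}.\label{etastar}
\end{equation}
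The number $p$ is the mean fraction of the energy released at a target that reaches the transmitting lines. It equals one in the lossless case. We next show that $\eta_*$ governs what can be achieved.

First, the completed sona has $\eta\geq\eta_*$. If any estimate $\tilde h$ is time reversed and normalized, then $|F|^2$ is the squared length of the projection of $h$ onto $\tilde h$. Hence, for every number $\gamma$,
\begin{equation}
|F|^2\geq\|h\|^2-\|h-\gamma\tilde h\|^2 .\label{proj}
\end{equation}
Equations (\ref{cov}) and (\ref{hhat}) give $\langle\|\hat h\|^2\rangle=\langle\oint\hat h^\dagger h\rangle=\eta_*Np$. Taking $\tilde h=\hat h$ and $\gamma=1$ proves the claim.

Second, little more is possible. For this statement only, we make the usual random-wave assumption that $v$ is a standard Gaussian vector independent of $U$ and $W$. Let $u$ be any unit-energy signal that depends, linearly or not, on $D$, $U$, $W$ and the antennas. This covers every measurement that could be made at the ports. Given these quantities, $\Pi v$ is known, while $(1-\Pi)v$ has zero mean and covariance $1-\Pi$. By Eq.~(\ref{passive}), the conditional mean of $|F|^2$ is
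\[
\Big|\oint\hat h^Tu\Big|^2+\Big|(1-\Pi)\oint\Psi u\Big|^2\leq\|\hat h\|^2+1 .
\]
Every such method therefore has
\begin{equation}
\eta\leq\eta_*+\frac1{Np}.\label{upper}
\end{equation}
The last term allows for the unfocused speckle background.

Third, a signal confined to the last $J$ steps before the focusing time probes only the first $J$ time samples of $h$. The time-reversed synthetic sona of Ref.~\cite{xiao} is of this kind. The efficiency of such a signal cannot exceed the fraction $\eta_0$ of the mean sona energy contained in those samples. For the exponential envelope observed in Ref.~\cite{xiao},
\begin{equation}
\eta_0=1-e^{-2T_s/\tau},\label{eta0}
\end{equation}
where $\tau$ includes leakage through the ports. Because $\hat d_j=d_j$ for $j<J$ and Eq.~(\ref{sona}) is causal, $\hat h$ and $h$ have the same first $J$ samples. Thus $\eta_*\geq\eta_0$ for any envelope.

\subsection{Effects of Loss and Port Mismatch}
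\label{sec:loss}

The matrix $K$ has full rank, $\min(2MJ,N)$, with probability one. To see this, replace $W$ by a Gaussian matrix with the same column space, which does not change the rank. For distinct eigenphases, the maximal minors of $K$ are polynomials in $W$. They do not all vanish identically: if each mode couples to one port only, and the modes are shared among the ports as evenly as possible, then $K$ splits into Vandermonde blocks and has full rank.

For $x\geq1$ it follows that $\Pi=1$ and $\hat h=h$. The reconstruction, including its sidelobes, is then identical to that of a measured sona at every target. For $x<1$ in the lossless case, $\oint\Psi\Psi^\dagger=1$, so that
\begin{equation}
\eta_*=\frac{\Tr\Pi}{N}=x .\label{lossless}
\end{equation}
Both statements hold for any individual cavity in which $K$ has full rank. By Eq.~(\ref{upper}), the best possible lossless efficiency lies between $x$ and $x+1/N$, so Eq.~(\ref{main}) is sharp up to $1/N$. Mismatch plays no role here because the time-reversed tail loads the cavity without reflection. The state at the focusing time is $\Pi v/|\Pi v|$, and it holds all the incident energy.

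With absorption, or with ports that do not transmit, different states contribute unequally to the sona, and counting dimensions is not enough. We must show that the states missed by $\Pi$ carry no more than their share. We do so at each frequency separately. We assume $x<1$ and $\ell<1$. The case $\ell=1$ follows by continuity, since $\oint|\Psi|^2\leq N$.

\subsubsection{Equivalent Layered Line}

Fix $\omega$ and $u$. Let $\Theta_{j,k}$ be the projector onto the vectors orthogonal to all columns of $U^jW,\dots,U^kW$. If $y$ is orthogonal to $W$, Eq.~(\ref{model}) gives $y^\dagger\phi=z(U^\dagger y)^\dagger\phi$. Hence $|\Theta_{j,k}\phi|=\ell\,|\Theta_{j-1,k-1}\phi|$ whenever $j\leq0\leq k$. Also $1-\Pi=U^{1/2}\Theta_{-J,J-1}U^{-1/2}$. Shifting $J$ times, we find
\begin{equation}
|\Psi u|^2=\ell E_0,\qquad |(1-\Pi)\Psi u|^2=\ell^{2J+1}E_{2J},\label{shift}
\end{equation}
where $E_0=|\phi|^2$ and $E_k=|\Theta_{-k,-1}\phi|^2$. The quantity $E_k$ is the energy in states that avoid the ports for the next $k$ steps.

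To follow $E_k$ we represent the cavity as a line of independent partial mirrors. This is the Verblunsky decomposition, found for the circular ensembles by Killip and Nenciu \cite{killip} and extended in Refs.~\cite{kozhan,gamboa}. We derive the multiport COE form that we need.

Let $P$ select the first $M$ components of a vector and $Q$ the rest. Let $V$ be drawn from COE($n$) with $n\geq2M$. Let $\alpha$ be its upper left $M\times M$ block and $\rho=(1-\alpha\bar\alpha)^{1/2}$, which is invertible with probability one. Then
\begin{equation}
V=\begin{pmatrix}1&0\\0&g\end{pmatrix}
\begin{pmatrix}\alpha&\rho&0\\ \bar\rho&-\bar\alpha&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0\\0&g^T\end{pmatrix}\label{peel}
\end{equation}
for a unitary matrix $g$ of size $n-M$. Indeed, unitarity allows $g$ to be chosen so that the first block row of the middle factor is $(\alpha,\rho,0)$. Symmetry and unitarity then fix the second block row. The last diagonal block is symmetric and unitary, so it has the form $g'g'^T$ and can be absorbed into $g$. The COE is invariant under $V\to OVO^T$ for unitary $O$, so $g$ may be taken Haar distributed and independent of $\alpha$. Thus $g^Tg$ is drawn from COE($n-M$) independently of $\alpha$.

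Start from $V_0=U$ and $\phi_0=\phi$ in the port basis, and define
\[
V_{k+1}=g_k^Tg_k,\qquad a_k=P\phi_k,\qquad \beta_k=PV_k\phi_k,\qquad \phi_{k+1}=g_k^\dagger QV_k\phi_k .
\]
The size of $V_k$ is $n_k=N-Mk$. We use Eq.~(\ref{peel}) for $k\leq2J-2$, where $n_k>2M$, and set $g_{2J-1}=1$ in the definition of $\phi_{2J}$. By construction, the linear map $\phi\mapsto(\beta_0,\dots,\beta_{k-1},\phi_k)$ is unitary.

Suppose that $Q\phi_k=zQV_k\phi_k$, which for $k=0$ is Eq.~(\ref{model}). Then $g_k^TQ\phi_k=zV_{k+1}\phi_{k+1}$. Substitution in Eq.~(\ref{peel}) gives $Q\phi_{k+1}=zQV_{k+1}\phi_{k+1}$, together with
\begin{equation}
\beta_k=\alpha_ka_k+z\rho_k\beta_{k+1},\qquad
a_{k+1}=\bar\rho_ka_k-z\bar\alpha_k\beta_{k+1}.\label{mirror}
\end{equation}
These are the equations of a lossless mirror, with $a_k$ traveling into the line and $\beta_k$ traveling out. In transfer form,
\begin{equation}
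\begin{pmatrix}a_{k+1}\\ z\beta_{k+1}\end{pmatrix}
=\mathcal M_k\begin{pmatrix}a_k\\ \beta_k\end{pmatrix},\qquad
\mathcal M_k=\begin{pmatrix}\bar\rho_k^{-1}&-\bar\rho_k^{-1}\bar\alpha_k\\
-\rho_k^{-1}\alpha_k&\rho_k^{-1}\end{pmatrix}.\label{transfer}
\end{equation}

The same equations hold, with $z=1/\zeta$, when $\phi$ is an eigenvector of $U$ with eigenvalue $\zeta$. In that case $\beta_0=\zeta a_0$, and Eq.~(\ref{transfer}) gives $\beta_k=\zeta\Lambda_k(\zeta)a_0$ for a matrix polynomial $\Lambda_k(\zeta)=\sum_{j=0}^k\Lambda_{kj}\zeta^j$. By linearity,
\begin{equation}
\beta_k=\sum_{j=0}^k\Lambda_{kj}\,W^TU^{j+1}\phi\label{poly}
\end{equation}
for every vector $\phi$. So the components of $\beta_0,\dots,\beta_{k-1}$ are $Mk$ orthonormal linear forms in $\phi$ that lie in the span of the $Mk$ forms $W^TU^j\phi$, $1\leq j\leq k$. The two sets must span the same space, and therefore
\begin{equation}
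E_k=|\phi_k|^2 .
\end{equation}

Finally, in the driven cavity we can eliminate the first $k$ mirrors and write $a_k=r_k\beta_k+s_k$. Here $r_0=zr$, $s_0=tu$, and Eq.~(\ref{mirror}) gives
\[
r_{k+1}=z\big[\bar\rho_kr_k(1-\alpha_kr_k)^{-1}\rho_k-\bar\alpha_k\big],\qquad
s_{k+1}=\bar\rho_k(1-r_k\alpha_k)^{-1}s_k .
\]
The bracket is the reflection matrix of a lossless reciprocal mirror backed by a passive reciprocal load. Hence $r_k$ is symmetric and has operator norm at most $\ell$. Both $r_k$ and $s_k$ are independent of $V_k$. We may condition on them and drop the index $k$, after which every layer poses the same problem:
\begin{equation}
\psi=V\phi,\qquad \phi=B\psi+\begin{pmatrix}s\\0\end{pmatrix},\qquad
B=\begin{pmatrix}r&0\\0&z\,1_{n-M}\end{pmatrix}.\label{layer}
\end{equation}
Here $V$ is drawn from COE($n$), $E_k=|\psi|^2$ and $E_{k+1}=|Q\psi|^2$.

\subsubsection{Any Number of Ports}

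We show that, in Eq.~(\ref{layer}), no interior component has much more than the equipartition intensity. In this subsection, subscripts on $\phi$ and $\psi$ label components. Let $G=(1-VB)^{-1}$ and $\Gamma=GV=(V^{-1}-B)^{-1}$. Then $\Gamma$ is symmetric, $G=1+\Gamma B$, and $BG$ is symmetric.

For anti-Hermitian $X$, the ensemble is invariant under $V\to e^{\theta X}Ve^{\theta X^T}$. Denoting the derivative at $\theta=0$ by a dot, we have $\dot\phi=B\dot\psi$ and
\begin{equation}
\dot\psi=GX\psi+\Gamma X^T\phi,\qquad
\dot{\bar\psi}=-\bar GX^T\bar\psi-\bar\Gamma X\bar\phi .\label{vary}
\end{equation}
The derivative of any smooth function of $V$ has zero mean. The expressions (\ref{vary}) are complex linear in $X$, so the resulting identities hold for all complex matrices $X$.

Fix an interior index $m>M$, for which $\phi_m=z\psi_m$, and put
\[
Y=|\psi_m|^2\Tr G+\bar\psi_m(G\psi)_m .
\]
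Let $e_l$ denote the coordinate vectors. Apply $X=e_me_l^T$ to the function $\psi_m\bar\psi_l$ and sum over $l$. Using $\Gamma\phi=G\psi$, we get
\begin{equation}
\big\langle G_{mm}|\psi|^2+\phi_m(\Gamma\bar\psi)_m\big\rangle=\langle\bar Y\rangle .\label{id1}
\end{equation}
Next apply $X=e_le_m^T$ to $\phi_m\bar\phi_l$. In this case
\[
\dot\phi_m=G_{ml}\phi_m+(G_{mm}-1)\phi_l,\qquad
\dot{\bar\phi}_l=-\bar z\bar G_{ml}\bar\psi_l-(\bar B\bar\Gamma)_{ll}\bar\phi_m .
\]
Sum over $l$ and use $|\phi|=|\psi|$, $G\bar\phi=\Gamma\bar\psi$ and $\Tr B\Gamma=\Tr G-n$. This gives
\begin{equation}
\big\langle(G_{mm}-1)|\psi|^2+\phi_m(\Gamma\bar\psi)_m\big\rangle
=\ell^2\big\langle\bar Y-n|\psi_m|^2\big\rangle .\label{id2}
\end{equation}
Subtracting Eq.~(\ref{id2}) from Eq.~(\ref{id1}) leaves the exact relation
\begin{equation}
\langle|\psi|^2\rangle=\ell^2n\langle|\psi_m|^2\rangle+(1-\ell^2)\,\mathrm{Re}\langle Y\rangle .\label{id3}
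\end{equation}

The eigenvalues of $VB$ lie inside the unit circle, so each eigenvalue of $G$ has real part at least $1/2$, and $\mathrm{Re}\Tr G\geq n/2$. For the second term of $Y$, expand $\psi=\sum_{j\geq1}\psi^{(j)}$, where $\psi^{(j)}$ has degree $j$ in $V$ and $\psi^{(j+1)}=VB\psi^{(j)}$. Then $G\psi=\sum_jj\psi^{(j)}$. Invariance under $V\to e^{i\theta}V$ removes the cross terms, so that
\[
\langle\bar\psi_m(G\psi)_m\rangle=\sum_jj\,\langle|\psi^{(j)}_m|^2\rangle\geq0 .
\]
Equation (\ref{id3}) now yields
\[
\langle|\psi|^2\rangle\geq\tfrac12(1+\ell^2)\,n\langle|\psi_m|^2\rangle\geq\ell n\langle|\psi_m|^2\rangle .
\]
Summing over the $n-M$ interior indices, we obtain
\begin{equation}
\langle E_{k+1}\rangle\leq\frac1\ell\,\frac{n_{k+1}}{n_k}\,\langle E_k\rangle .\label{step}
\end{equation}
The product over $k<2J$ telescopes to $\ell^{2J}\langle E_{2J}\rangle\leq(1-x)\langle E_0\rangle$. We insert this in Eq.~(\ref{shift}), sum over the transmitting lines and average over the band. The result is $1-\eta_*\leq1-x$, which proves Eq.~(\ref{main}).

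\subsubsection{A Single Port}

For $M=1$ the factor $1/\ell$ in Eq.~(\ref{step}) can be removed. Let $f$ be the reflection coefficient of the remaining line, defined by $\beta=fa$, and let $\epsilon=1-\ell^2$. The relation $|\phi|=|\psi|$ becomes $\epsilon|Q\psi|^2=|a|^2(1-|f|^2)$. The desired inequality $\langle|Q\psi|^2\rangle\leq(1-1/n)\langle|\psi|^2\rangle$ is therefore equivalent to
\begin{equation}
\Big\langle|a|^2\Big\{[1+(n-1)\epsilon]\,|f|^2-1\Big\}\Big\rangle\geq0 .\label{want}
\end{equation}
Multiplying the first row and column of $V$ by a phase preserves the ensemble and rotates $f$. The phase of $f$ is thus uniform and independent of $|f|$. Since $a=s/(1-rf)$, the phase average of $|a|^2$ is $|s|^2/(1-|r|^2|f|^2)$. This and the expression in braces are both nondecreasing in $|f|^2$, so their covariance is nonnegative. It remains to show that $m_n=\langle|f|^2\rangle$ satisfies
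\begin{equation}
m_n\geq\frac1{1+(n-1)\epsilon}.\label{mn}
\end{equation}

We use induction, starting from $m_1=1$. Equation (\ref{mirror}) gives $f=(\alpha+zf')/(1+\bar\alpha zf')$, where $f'$ belongs to an independent cavity of size $n-1$. Put $q=|\alpha|^2$ and $y=\ell^2|f'|^2$. The average of $1-|f|^2$ over the phase of $f'$ is
\[
\frac{(1-q)(1-y)}{1-qy},
\]
which is concave in $q$ and in $y$ separately. Apply Jensen's inequality to each variable, with $\langle y\rangle=\ell^2m_{n-1}$ and the COE value $\langle q\rangle=2/(n+1)$ \cite{beenakker}. After rearrangement,
\[
\frac{m_n}{1-m_n}\geq\frac{\langle q\rangle}{1-\langle q\rangle}+\frac{\langle y\rangle}{1-\langle y\rangle}
\geq\frac2{n-1}+\frac{1-\epsilon}{(n-1)\epsilon}\geq\frac1{(n-1)\epsilon},
\]
which is Eq.~(\ref{mn}). Hence $\langle E_{2J}\rangle\leq(1-x)\langle E_0\rangle$. Since $\ell^{2J}=e^{-2T_s/\tau_0}$, Eq.~(\ref{shift}) gives Eq.~(\ref{main1}).

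In summary, no combination of absorption and mismatch brings the efficiency below $\min(1,x)$. This remains true when only one of the $M$ ports transmits.

\subsection{Orbit Errors and Required Orbit Length}
\label{sec:error}

The orbit sum is only approximate, because of diffraction, imperfect knowledge of the walls and truncation of the band. Extrapolation could amplify these errors. We show that for fixed $x<1$ the amplification stays bounded as the number of modes grows. It is measured by $\nu=\langle\Tr R^{-1}\rangle/N$. For $2MJ\leq N-2$,
\begin{equation}
\nu=\frac MN\sum_{k=0}^{2J-1}\prod_{j=0}^{k-1}\frac{n_j+1}{n_j-2M-1}
\;\longrightarrow\;\frac{(1-x)^{-1-2/M}-1}{1+2/M},\label{nu}
\end{equation}
where the limit is $N\to\infty$ at fixed $x$ and $M$.

To derive this, note that $R$ is also the Gram matrix of the rows $W^TU^{j+1}$, $0\leq j<2J$. By Eq.~(\ref{poly}), the block matrix $\Lambda=(\Lambda_{kj})$ satisfies $\Lambda R\Lambda^\dagger=1$. Thus $\Tr R^{-1}=|\Lambda|^2$, which is the average of $\sum_k|\Lambda_k(\zeta)|^2$ over the unit circle.

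The off-diagonal blocks of $\mathcal M_k^\dagger\mathcal M_k$ are odd in $\alpha_k$ and average to zero. The diagonal blocks are $2\bar\rho_k^{-2}-1$ and $2\rho_k^{-2}-1$, and by invariance their means are multiples of the identity. For COE($n$), the eigenvalues $T_i$ of $\rho^2$ have density proportional to $\prod_{i<j}|T_i-T_j|\prod_iT_i^{(n-2M-1)/2}$ \cite{beenakker}. This is the eigenvalue density of $(H_1+H_2)^{-1}H_1$ for independent real $M\times M$ Wishart matrices with $n-M$ and $M+1$ degrees of freedom. For these, $\langle H_1^{-1}\rangle=1/(n-2M-1)$ and $\langle H_2\rangle=M+1$ \cite{muirhead}. Hence $\langle\rho^{-2}\rangle=1+(M+1)/(n-2M-1)$, and
\[
\langle\mathcal M_k^\dagger\mathcal M_k\rangle=\frac{n_k+1}{n_k-2M-1}.
\]
The mirrors conserve $|a_k|^2-|\beta_k|^2$ on the unit circle, and this difference is zero when $\beta_0=\zeta a_0$. Because the mirrors are independent, $\langle|\Lambda_k(\zeta)|^2\rangle$ is $M$ times the product in Eq.~(\ref{nu}). This proves the equality. The product tends to $(1-Mk/N)^{-2-2/M}$, and integration gives the limit.

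Now let the available data be $D+e$, with $\langle|e|^2\rangle\leq\sigma^2xN$. Each entry of $D$ has unit mean square, so $\sigma$ is the relative rms error. The error may depend on the cavity and the target in any way. Replace $R$ by $R+\xi$ in Eq.~(\ref{toeplitz}), with $\xi>0$. The resulting sona is $\tilde h=\Psi^T\tilde v$, where
\[
\tilde v-\Pi v=-\xi K^\dagger(R+\xi)^{-1}R^{-1}D+K^\dagger(R+\xi)^{-1}e .
\]
The target average of $DD^\dagger$ is $R$, and $(R+\xi)^2\geq4\xi R$. The two terms therefore have mean squares at most $\xi\nu N/4$ and $\sigma^2xN/4\xi$. Choosing $\xi=\sigma\sqrt{x/\nu}$ gives
\[
\langle|\tilde v-\Pi v|^2\rangle\leq N\sigma\sqrt{x\nu}.
\]
Equations (\ref{passive}) and (\ref{proj}) and the triangle inequality then give
\begin{equation}
\sqrt{1-\eta}\leq\sqrt{1-\eta_*}+\big(\sigma\sqrt{x\nu}/p\big)^{1/2}.\label{worst}
\end{equation}
In the lossless case $\|h-\tilde h\|=|v-\tilde v|$, and $\tilde v-\Pi v$ is orthogonal to $(1-\Pi)v$, so this improves to
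\begin{equation}
\eta\geq x-\sigma\sqrt{x\nu}.\label{worst0}
\end{equation}

Random errors do less harm. Suppose that, for each cavity and target, $e$ has zero mean and covariance at most $\sigma^2$ times the identity. With $\xi=0$, the error added to $\hat h$ is uncorrelated with $h$ and $\hat h$, and its mean energy is at most $\sigma^2\nu N$. Optimizing $\gamma$ in the average of Eq.~(\ref{proj}) gives
\begin{equation}
\eta\geq\frac{\eta_*^2}{\eta_*+\sigma^2\nu/p}.\label{random}
\end{equation}

As an illustration we evaluate these formulas for the cut-circle billiard of Ref.~\cite{xiao}, with $A=0.04\ \mathrm{m}^2$ and carrier frequency $f_c=7$ GHz. Weyl's law gives $T_H=2\pi Af_c/c^2\approx19.6$ ns, where $c$ is the speed of light, so a 2 GHz band holds $N=39$ modes. We take one port and $J=13$. This corresponds to $T_s=6.5$ ns and to orbits just shorter than $10\sqrt A$, the limit adopted there for the bowtie billiard. Then $x=2/3$.

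The reported decay times are 153 ns in the superconducting state and 50 ns in the normal state. Equation (\ref{eta0}) limits the ordinary synthetic sona to efficiencies of about $0.08$ and $0.23$, respectively, even with exact data. With the same data the completed sona has $\eta\geq2/3$ in both states. Equation (\ref{nu}) gives $\nu=8.27$. In the lossless case, orbit errors of 10\% rms then leave $\eta\geq0.59$ if they are random and $\eta\geq0.43$ whatever their form. With exact data, two calibrated ports recover the entire sona from $T_s=5$ ns, and four ports recover it from $T_s=2.5$ ns.

\section{Conclusion}

We have shown that a synthetic sona need not last as long as the reverberation. Completed with the measured port impedance, it focuses with efficiency at least $\min(1,2MT_s/T_H)$ for any uniform loss and any mismatch, and it is essentially optimal among waveforms built from the same information. The orbit duration needed for full recovery is $T_H/2M$, independent of the quality factor. Since the number of orbits is exponential in their length, $M$ calibrated ports divide the exponent of the ray-tracing cost by $M$.

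These results assume uniform absorption, accurately known $Z$, $\tau_0$ and antenna response, and a target that does not perturb the cavity. The optimality statement does not cover full-wave solvers supplied with the exact geometry. The error bounds weaken when $p$ is small and do not extend to $x\geq1$. For $x<1$ we have bounded the peak intensity but have not calculated the temporal sidelobes, and Eq.~(\ref{main1}) is proved for one port only. An experimental test would need only a calibrated reflection measurement in addition to the setup of Ref.~\cite{xiao}.

\begin{thebibliography}{99}
\bibitem{draeger} C. Draeger and M. Fink, Phys. Rev. Lett. \textbf{79}, 407 (1997).
\bibitem{lerosey} G. Lerosey, J. de Rosny, A. Tourin, A. Derode, G. Montaldo, and M. Fink, Phys. Rev. Lett. \textbf{92}, 193904 (2004).
\bibitem{frazier} M. Frazier, B. Taddese, T. Antonsen, and S. M. Anlage, Phys. Rev. Lett. \textbf{110}, 063902 (2013).
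\bibitem{goicoechea} A. Go\"icoechea \textit{et al.}, ``Detecting and focusing on a nonlinear target in a complex medium,'' arXiv:2407.07932.
\bibitem{hougne} P. del Hougne, K. B. Yeo, P. Besnier, and M. Davy, ``Coherent wave control in complex media with arbitrary wavefronts,'' arXiv:2011.04514.
\bibitem{sol} J. Sol, L. Le Magoarou, and P. del Hougne, ``Optimal blind focusing on perturbation-inducing targets in sub-unitary complex media,'' arXiv:2401.15415.
\bibitem{shaibe} N. Shaibe, J. Erb, and S. M. Anlage, ``Measurement and optimal targeting of a hidden scatterer in a complex environment utilizing Fisher information,'' arXiv:2608.19442.
\bibitem{xiao} B. Xiao, T. M. Antonsen, E. Ott, and S. M. Anlage, Phys. Rev. E \textbf{93}, 052205 (2016); arXiv:1409.3850.
\bibitem{belishev} M. I. Belishev, Inverse Problems \textbf{13}, R1 (1997).
\bibitem{rose} J. H. Rose, Phys. Rev. A \textbf{65}, 012707 (2001).
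\bibitem{wapenaar} K. Wapenaar, F. Broggini, E. Slob, and R. Snieder, Phys. Rev. Lett. \textbf{110}, 084301 (2013).
\bibitem{borcea} L. Borcea, J. Garnier, A. V. Mamonov, and J. Zimmerling, ``Reduced order model approach for imaging with waves,'' arXiv:2108.01609.
\bibitem{haneda} Y. Haneda, Y. Kaneda, and N. Kitawaki, IEEE Trans. Speech Audio Process. \textbf{7}, 709 (1999).
\bibitem{xu} Z. Xu, A. Brendel, A. G. Prinn, and E. A. P. Habets, ``Room impulse response completion using signal-prediction diffusion models conditioned on simulated early reflections,'' arXiv:2603.12442.
\bibitem{berry} M. V. Berry and J. P. Keating, J. Phys. A \textbf{23}, 4839 (1990).
\bibitem{fyodorov} Y. V. Fyodorov and H.-J. Sommers, JETP Lett. \textbf{72}, 422 (2000).
\bibitem{zheng} X. Zheng, T. M. Antonsen, and E. Ott, Electromagnetics \textbf{26}, 3 (2006); \textbf{26}, 37 (2006).
\bibitem{hemmady} S. Hemmady, X. Zheng, E. Ott, T. M. Antonsen, and S. M. Anlage, Phys. Rev. Lett. \textbf{94}, 014102 (2005).
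\bibitem{hart} J. A. Hart, T. M. Antonsen, and E. Ott, Phys. Rev. E \textbf{80}, 041109 (2009); arXiv:0906.4086.
\bibitem{killip} R. Killip and I. Nenciu, ``Matrix models for circular ensembles,'' arXiv:math/0410034.
\bibitem{kozhan} R. Killip and R. Kozhan, ``Matrix models and eigenvalue statistics for truncations of classical ensembles of random unitary matrices,'' arXiv:1501.05160.
\bibitem{gamboa} F. Gamboa and A. Rouault, ``Operator-valued spectral measures and large deviations,'' arXiv:1310.1684.
\bibitem{beenakker} C. W. J. Beenakker, Rev. Mod. Phys. \textbf{69}, 731 (1997).
\bibitem{muirhead} R. J. Muirhead, \textit{Aspects of Multivariate Statistical Theory} (Wiley, New York, 1982), Chap.~3.
\end{thebibliography}

\end{document}
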